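\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ham}{\mathbf H}
\newcommand{\lag}{\mathbf L}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\f}{\mathbf f}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Rc}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title{Displacement interpolations in comoving coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A differential inequality of P.~W.~Y.~Lee relates the entropy along a smooth displacement interpolation to the curvature of the underlying Hamiltonian system. It unifies results on Riemannian manifolds, Finsler manifolds, and the Ricci flow. In this paper, we give a short and self-contained proof of this inequality. A canonical change of variables brings the interpolation to rest. Both sides of the inequality then become explicit, and their difference is the integral of a square.
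\end{abstract}

\maketitle

\section{Introduction}

Optimal transportation makes it possible to detect curvature by watching how entropy changes as mass is moved. This paper concerns a theorem of Lee \cite{Le} which does this for general convex Hamiltonian systems.

Let $M$ be a closed manifold of dimension $n$ and let $\lag:\Real\times TM\to\Real$ be a Lagrangian. Denote by $c_T(x,y)$ the infimum of the action $\int_0^T\lag(t,\sigma,\dot\sigma)\,dt$ over the curves $\sigma$ from $x$ to $y$.

\begin{prob}\label{OT}
Given probability measures $\mu$ and $\nu$ on $M$, find a Borel map $\varphi$ with $\varphi_*\mu=\nu$ for which $\int_Mc_T(x,\varphi(x))\,d\mu(x)$ is least.
\end{prob}

Under standard assumptions, the solution carries each point along a curve of least action \cite{BeBu}. The distributions $\mu_t$ of the mass at the intermediate times form a displacement interpolation, a notion due to McCann \cite{Mc}. When $\lag$ is a Riemannian kinetic energy, the entropy is convex along all displacement interpolations exactly when the Ricci curvature is non-negative \cite{OtVi,CoMcSc,ReSt}. Related results hold on Finsler manifolds \cite{Oh1} and along the Ricci flow \cite{McTo,To,Lo}. For smooth interpolations, Lee derived such convexity statements from a single inequality \cite[Theorem 2.2]{Le}, which involves the curvature of Agrachev and Gamkrelidze \cite{AgGa}.

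The proof in \cite{Le} follows the Riemannian pattern. It starts from an existence theorem for canonical frames and uses them to define a horizontal bundle and a Hamiltonian Hessian. It then expands Jacobi fields in a canonical frame, derives a Riccati equation for the Hessian, and expresses the transported density through the determinant of the Jacobi fields. Ohta \cite{Oh2} developed the same approach further for autonomous Hamiltonians. Other treatments of autonomous systems, with differently defined curvatures, use nonlinear connections and needle decompositions \cite{As} or an Eulerian calculus on $\Real^n$ \cite{Ya}.

In this paper, we use the generality of the inequality to shorten its proof. Since the Hamiltonian and the reference volume are allowed to depend on time, we are free to move with the mass. In suitable comoving coordinates the measure is constant, and the Hamiltonian vanishes to second order on the zero section. Its quadratic part is a positive definite matrix $a$. The curvature is found in terms of $a$ by differentiating a vertical vector twice, and the theorem follows. No horizontal bundle, Hamiltonian Hessian, or Jacobi matrix has to be introduced. The existence of canonical frames comes out of the same computation, and no result of \cite{Le} is used.

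The ingredients are classical. The change of variables comes from Hamilton-Jacobi theory and is a Hamiltonian form of Carath\'eodory's equivalent variational problems \cite{Ca}. The formula that we obtain for the curvature is an instance of the matrix Schwarzian derivative of \cite{AgGa} (see also \cite{Ag}). Its trace is the analogue of the formula for the Ricci curvature in a synchronous reference frame \cite[\S 97]{LaLi}. Finsler geometry has a related device, the Riemannian metric induced by a geodesic vector field \cite[\S 6.2]{Sh}, \cite{Oh1}. Our contribution is the observation that this one change of variables reduces Lee's theorem to a few lines of calculus.

The paper is organized in the following way. Section \ref{MR} states the theorem and Section \ref{COHS} defines the curvature. The comoving coordinates are introduced in Section \ref{HJCC}, and the proof is completed in Section \ref{POT}. Section \ref{NMH}, which is not needed for the proof, shows that the method also shortens the curvature computation behind the applications to the Ricci flow.

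\section{Main Results}\label{MR}

In this section, we fix the setting, which is that of \cite{Le}, and state the theorem. Let $\ham:\Real\times T^*M\to\Real$ be the Legendre transform of $\lag$. We assume that
\begin{itemize}
\item $\ham$ is smooth and its fibre Hessian $\ham_{pp}$ is positive definite,
\item the flow $\Phi_{t,s}$ of the system $\dot x=\ham_p$, $\dot p=-\ham_x$, from time $s$ to time $t$, is complete.
\end{itemize}
Dots denote derivatives in $t$. We write $\pi:T^*M\to M$ for the projection and $\omega=\sum_idp_i\wedge dx_i$ for the symplectic form.

Let $u$ be a smooth solution on $[0,T]\times M$ of the Hamilton-Jacobi equation
\begin{equation}\label{HJE}
\dot u+\ham(t,x,u_x)=0,\qquad u(0,\cdot)=\f,
\end{equation}
where $u_x$ is the differential of $u(t,\cdot)$. Let $\mu$ be an absolutely continuous probability measure on $M$, and put
\[
\gamma_y(t)=\Phi_{t,0}(d\f_y),\qquad \varphi_t(y)=\pi(\gamma_y(t)),\qquad \mu_t=(\varphi_t)_*\mu .
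\]
A family $\mu_t$ of this form is called a smooth displacement interpolation.

Let $\m_t$ be volume forms on $M$ depending smoothly on $t$, and regard them also as measures. The entropy of $\nu$ at time $t$ is
\[
\F(t,\nu)=\int_M\log\frac{d\nu}{d\m_t}\,d\nu .
\]
We take $\F(0,\mu)$ to be finite, as it must be for the derivatives below to make sense. The curvature $\R^t$ and the volume distortion $v$ are defined in Section \ref{COHS}.

\begin{thm}\label{main}\cite[Theorem 2.2]{Le}
Let $\mu_t$ be a smooth displacement interpolation and let $b$ be an arbitrary function of $t$. Then, for all $t$ in $[0,T]$,
\begin{equation}\label{conclude}
\begin{split}
&\frac{d^2}{dt^2}\F(t,\mu_t)+b(t)\frac{d}{dt}\F(t,\mu_t)+\frac{nb(t)^2}{4}\\
&\geq\int_M\Big(\tr\R^t_{\gamma_y(t)}-\frac{d^2}{dt^2}v(t,\gamma_y(t))-b(t)\frac{d}{dt}v(t,\gamma_y(t))\Big)\,d\mu(y).
\end{split}
\end{equation}
\end{thm}

The proof gives the difference of the two sides exactly; see (\ref{deficit}).

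\section{Curvature of Hamiltonian Systems}\label{COHS}

In this section, we recall the definitions of $\R^t$ and $v$. Let $\gamma(t)=\Phi_{t,s}(\gamma(s))$ be a trajectory, and let $V(t)\in T_{\gamma(t)}T^*M$ be a vector field along it. The derivative of $V$ along the flow is
\[
DV(t)=d\Phi_{t,s}\,\frac{d}{dt}\big(d\Phi_{t,s}^{-1}V(t)\big).
\]
It does not depend on $s$, because $\Phi_{t,s}=\Phi_{t,\tau}\circ\Phi_{\tau,s}$. Suppose that the equation of the flow is $\dot z=Z(t,z)$ in some coordinates $z$, which may depend on time. The matrix $Y$ of $d\Phi_{t,s}$ then solves $\dot Y=Z_zY$, and so
\begin{equation}\label{D}
DV=\dot V-Z_zV.
\end{equation}

A vector is vertical if it lies in the kernel of $d\pi$. A canonical frame along $\gamma$ is a basis $e_1(t),\dots,e_n(t)$ of the vertical space at $\gamma(t)$ such that
\[
D^2e_i\ \text{ is vertical},\qquad \omega(De_i,e_j)=\delta_{ij}.
\]
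The curvature, which is a linear operator on the vertical space, and the volume distortion are defined by
\[
\R^t_{\gamma(t)}e_i=-D^2e_i,\qquad
v(t,\gamma(t))=\log\big|\m_t(d\pi(De_1),\dots,d\pi(De_n))\big|.
\]
These are the definitions of \cite[Sections 2 and 3]{Le}. There the frame is pulled back to a fixed tangent space, so that $e_i^{t,s}=d\Phi_{t,s}^{-1}e_i(t)$ and $D$ becomes $\frac{d}{dt}$.

Along the trajectories occurring in Theorem \ref{main}, Lemma \ref{curv} will show that canonical frames exist and that $\R^t$ and $v$ do not depend on the frame.

\section{Hamilton-Jacobi Equation and Comoving Coordinates}\label{HJCC}

In this section, we bring the interpolation to rest and read off $\R^t$ and $v$. Let $\psi_t:M\to M$, with $\psi_0$ the identity, be the flow of the vector field $X=\ham_p(t,x,u_x)$. As $M$ is closed, $\psi_t$ is a diffeomorphism for every $t$ in $[0,T]$. To a point $(x,p)$ of $T^*M$ we assign, at time $t$, the comoving coordinates $(y,q)$ given by
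\[
x=\psi_t(y),\qquad q=(p-u_x)\circ d\psi_t .
\]
Here $(y,q)$ is a point of $T^*M$, which we read in the cotangent coordinates of a fixed chart of $M$. Vertical vectors are those with no $y$-component. Let
\[
\G(t,y,q)=\ham(t,x,p)-\ham(t,x,u_x)-(p-u_x)(X).
\]
This is the remainder in the first order Taylor expansion of $\ham(t,x,\cdot)$ at $u_x$. Hence
\begin{equation}\label{G}
\G=\tfrac12\,q^Ta(t,y)\,q+O(|q|^3),
\end{equation}
where $a=(d\psi_t)^{-1}\ham_{pp}(t,x,u_x)(d\psi_t)^{-T}$ is symmetric and positive definite.

\begin{lem}\label{rest}
In comoving coordinates, $\omega=\sum_idq_i\wedge dy_i$ and the flow is given by $\dot y=\G_q$, $\dot q=-\G_y$. The trajectory $\gamma_y$ is the rest point $(y,0)$, and $\varphi_t=\psi_t$.
\end{lem}

\begin{proof}
We compute with one-forms on $[0,T]\times T^*M$. The relation $x=\psi_t(y)$ and the equation (\ref{HJE}) give, respectively,
\[
\begin{split}
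(p-u_x)\,dx&=q\,dy+(p-u_x)(X)\,dt,\\
u_x\,dx&=d\big(u(t,x)\big)+\ham(t,x,u_x)\,dt.
\end{split}
\]
Adding them, we get
\[
p\,dx-\ham\,dt=q\,dy-\G\,dt+d\big(u(t,x)\big).
\]
So $p\,dx-\ham\,dt$ and $q\,dy-\G\,dt$ have the same exterior derivative. The restriction of this two-form to a fixed time is $\omega$, and its kernel is the line field defined by Hamilton's equations \cite[\S\S 44--45]{Ar}. This proves the first statement. By (\ref{G}), every point $(y,0)$ is at rest, and at time $0$ it is the point $d\f_y$. This proves the second.
\end{proof}

We now write $\varphi_t^*\m_t=m(t,y)\,|dy|$ as measures, and put
\[
C=-\tfrac12\,a^{-1}\dot a .
\]

\begin{lem}\label{curv}
Canonical frames exist along $\gamma_y$. For each of them, with $\R^t$ written in the basis $\partial_{q_1},\dots,\partial_{q_n}$,
\[
\R^t_{\gamma_y(t)}=-\dot C-C^2,\qquad v(t,\gamma_y(t))=\log m+\tfrac12\log\det a .
\]
\end{lem}

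\begin{proof}
By (\ref{G}), we have $\G_{yy}=0$, $\G_{yq}=0$, and $\G_{qq}=a$ at $(y,0)$. So, for a vector field with $y$-component $\xi$ and $q$-component $\eta$, formula (\ref{D}) reads $D(\xi,\eta)=(\dot\xi-a\eta,\dot\eta)$. Write $n$ vertical vector fields as the columns of $(0,E)$, where $E(t)$ is an $n\times n$ matrix. Then
\[
D(0,E)=(-aE,\ \dot E),\qquad D^2(0,E)=(-\dot aE-2a\dot E,\ \ddot E).
\]
Therefore, these fields form a canonical frame if and only if
\[
\dot E=CE,\qquad E^TaE=I .
\]
The first equation is linear, and it keeps $E^TaE$ constant because $C^Ta+\dot a+aC=0$. Its solution with $E(0)=a(0,y)^{-1/2}$ is thus a canonical frame. For every canonical frame, we have
\[
\ddot E=(\dot C+C^2)E,\qquad |\det(aE)|=(\det a)^{1/2},
\]
and these are the two formulas.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{POT}

\begin{proof}[Proof of Theorem \ref{main}]
The diffeomorphism $\varphi_t$ pulls $\mu_t$ back to $\mu$ and $\m_t$ back to $m\,|dy|$. Hence
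\[
\F(t,\mu_t)=\F(0,\mu)-\int_M\log\frac{m(t,y)}{m(0,y)}\,d\mu(y).
\]
The integrand does not depend on the chart and is smooth on the compact set $[0,T]\times M$, so we may differentiate under the integral sign. Write $\R$ and $v$ for $\R^t_{\gamma_y(t)}$ and $v(t,\gamma_y(t))$. Since $\frac{d}{dt}\log\det a=-2\tr C$, Lemma \ref{curv} gives
\[
\frac{d}{dt}\log m=\dot v+\tr C,\qquad \frac{d^2}{dt^2}\log m=\ddot v-\tr\R-\tr(C^2).
\]
It follows that the left side of (\ref{conclude}) minus the right side equals
\begin{equation}\label{deficit}
\int_M\Big(\tr(C^2)-b\tr C+\frac{nb^2}{4}\Big)d\mu
=\int_M\tr\Big[\Big(C-\frac b2I\Big)^2\Big]d\mu .
\end{equation}
This is non-negative, because $C$ is conjugate to the symmetric matrix $-\frac12a^{-1/2}\dot a\,a^{-1/2}$.
\end{proof}

\begin{rem}
By (\ref{deficit}), equality holds in (\ref{conclude}) at time $t$ if and only if $\dot a=-b\,a$ at that time for $\mu$-almost every $y$.
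\end{rem}

\begin{rem}
In the terminology of \cite{Le}, the symmetric matrix $E^{-1}CE$ represents the Hamiltonian Hessian of $u$, and the first formula of Lemma \ref{curv} is equivalent to the Riccati equation. In comoving coordinates, the Hessian is just a logarithmic derivative of $a$, and the Riccati equation is just the definition of the curvature. This is why neither needs a separate treatment.
\end{rem}

\section{Natural Mechanical Hamiltonians}\label{NMH}

To apply Theorem \ref{main} to the Ricci flow, one needs the curvature of
\[
\ham(t,x,p)=\tfrac12|p|^2_g+U(t,x),
\]
where the Riemannian metric $g$ depends on time. It is obtained in \cite{Le} from iterated Lie brackets in normal coordinates. In this section, we recover it from Lemma \ref{curv}. All operations below refer to the metric $g$ at time $t$, which also identifies vectors with covectors.

\begin{prop}\cite[Theorem 6.1]{Le}
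The curvature of $\ham$ satisfies
\[
\tr\R^t_{(x,p)}=\ric(p,p)+\Delta U+\langle\diver\dot g-\nabla\tr\dot g,\,p\rangle-\tfrac12\tr\ddot g+\tfrac14|\dot g|^2 .
\]
\end{prop}

\begin{proof}
By the method of characteristics, there is a smooth solution $u$ of the Hamilton-Jacobi equation, defined for times near $t$, with $u_x=p$ at $(t,x)$. We apply Section \ref{HJCC} to $u$, after shifting the origin of time. Here $X=\nabla u$, and $a^{-1}$ is the matrix of $\varphi_t^*g$, whose time derivative is $\varphi_t^*(\dot g+2\nabla^2u)$. So Lemma \ref{curv} gives
\begin{equation}\label{mech}
-\tr\R^t_{(x,p)}=(\partial_t+X)\big(\Delta u+\tfrac12\tr\dot g\big)+\big|\nabla^2u+\tfrac12\dot g\big|^2 .
\end{equation}
We use the Bochner formula and two standard variation formulas (see \cite{ChLuNi}):
\[
\begin{split}
\tfrac12\Delta|\nabla u|^2&=|\nabla^2u|^2+X(\Delta u)+\ric(X,X),\\
\partial_t(\Delta u)&=\Delta\dot u-\langle\dot g,\nabla^2u\rangle-\langle\diver\dot g-\tfrac12\nabla\tr\dot g,\,X\rangle,\\
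\partial_t(\tr\dot g)&=\tr\ddot g-|\dot g|^2 .
\end{split}
\]
Substitute these and $\dot u=-\frac12|\nabla u|^2-U$ into (\ref{mech}). The terms $X(\Delta u)$, $|\nabla^2u|^2$, and $\langle\dot g,\nabla^2u\rangle$ cancel, and the stated formula remains.
\end{proof}

\end{document}
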